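# Bounded numerical choice, Riemann integration, and Π¹₂-comprehension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders and Taranovsky proved that bounded and exact numerical choice for $\Pi^1_1$ formulas are both equivalent to $\mathsf{ATR}_0$. We show that this equivalence between bounded and exact choice fails at every higher level, but survives at level $\Pi^1_2$ for $\Pi^1_3$ consequences. This determines the strength, over the Suslin functional and countable choice, of the statement that every locally Riemann integrable function has a continuous majorant. It has exactly the $\Pi^1_3$ consequences of $\Pi^1_2\text{-}\mathsf{CA}_0$, but does not imply $\Pi^1_2\text{-}\mathsf{CA}_0$. We also confirm their conjecture that it does not imply that countable sets have measure zero, and we show that it and Cousin's lemma are mutually independent.

## 1. Introduction

Consider the schemes of *bounded* and *exact numerical choice*, with parameters allowed:

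$$\mathsf{BNC}:\quad \forall n\,\exists m\,\varphi(n,m)\to\exists g\,\forall n\,\exists m\le g(n)\,\varphi(n,m),$$

$$\mathsf{ENC}:\quad \forall n\,\exists m\,\varphi(n,m)\to\exists g\,\forall n\,\varphi(n,g(n)).$$

In $\mathsf{BNC}_k$ and $\mathsf{ENC}_k$, the formula $\varphi$ is $\Pi^1_k$. In $\mathsf{BNC}^\omega$ and $\mathsf{ENC}^\omega$ it is a *Π-formula*: it has the form $\forall f\,\psi$, where $\psi$ is arithmetical and may have higher-type parameters. Negations of Π-formulas are *Σ-formulas*. The scheme $\mathsf{ENC}^\omega_b$ is $\mathsf{ENC}^\omega$ with the antecedent $\forall n\,\exists m\le r(n)\,\varphi(n,m)$, for a given function $r$.

We use the notation of [Si], [Ko] and [ST]. The systems $\mathsf{ACA}_0^\omega$, $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ and $\mathsf Z_2^\omega$ extend $\mathsf{RCA}_0^\omega$ by, respectively, $\exists^2$, the Suslin functional, and functionals deciding $\Sigma^1_k$ formulas for all $k$. A set of reals is *countable* if some $Y:\mathbb R\to\mathbb N$ is injective on it. The central statement of [ST] is:

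> **RB.** If $f:\mathbb R\to\mathbb R$ is Riemann integrable on every $[-a,a]$, then there is a continuous $g$ with $f\le g$ on $\mathbb R$.

### Previous results

The best previous results I know are those of Sanders and Taranovsky [ST].

**(K1)** Over $\mathsf{RCA}_0$, $\mathsf{ATR}_0\leftrightarrow\mathsf{BNC}_1\leftrightarrow\mathsf{ENC}_1$ [ST, Thm 2.3].

**(K2)** Over $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$, $\mathsf{RB}\leftrightarrow\mathsf{BNC}^\omega$. Adding either to this base theory gives a conservative extension of $\mathsf{ATR}_0$ [ST, Thms 2.4, 2.7].

**(K3)** Over $\mathsf{ACA}_0^\omega$, $\mathsf{BNC}^\omega$ implies that $[0,1]$ is not countable, and $\mathsf{ENC}^\omega$ implies that countable sets can be enumerated. Also, $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathsf{ENC}^\omega$ proves $\Pi^1_2\text{-}\mathsf{CA}_0$ [ST, Thm 2.5, building on work of Normann and Sanders].

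**(K4)** Over $\mathsf{ACA}_0^\omega$ with Σ-induction [ST, §§3.2–3.4],
$$\mathsf{ENC}^\omega\leftrightarrow(\mathsf{BNC}^\omega+\mathsf{HBT}),\qquad \mathsf{ENC}_b^\omega\leftrightarrow\mathsf{HBT}\leftrightarrow(\mathsf{HBU}+\mathsf A_0).$$

Here $\mathsf{HBU}$ is Cousin's lemma: for $\Psi:[0,1]\to\mathbb R^+$, finitely many balls $B(x,\Psi(x))$ cover $[0,1]$. The variant $\mathsf{HBT}$ allows radius zero, provided the balls still cover. The axiom $\mathsf A_0$ says that if $A$ is a Σ-formula and $\forall f\in2^{\mathbb N}\,\exists n\,A(\bar fn)$, then some functional bounds such an $n$ in terms of $f$.

The principles $\mathsf{BNC}^\omega$ and $\mathsf{ENC}^\omega$ are not separated in [ST]. The authors speculate, at the end of §2.2, that $\mathsf{BNC}^\omega$ cannot prove that countable sets have measure zero.

### New results

**Theorem 1.** Let $\mathsf T=\mathsf{RCA}_0+\Sigma^1_1\text{-}\mathsf{IND}+\mathsf{BNC}_2$.

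(a) $\mathsf T$ proves exactly the same $\Pi^1_3$ sentences as $\Pi^1_2\text{-}\mathsf{CA}_0$.

(b) There is a β-model of $\Sigma^1_2\text{-}\mathsf{AC}_0+\{\mathsf{BNC}_k:k\ge1\}$ in which a $\Sigma^1_3$ theorem of $\Pi^1_2\text{-}\mathsf{CA}_0$ fails.

Thus (a) does not extend to $\Sigma^1_3$ sentences. Moreover, $\mathsf{ENC}_2$ is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$ (Lemma 2.2), so $\mathsf{BNC}_k$ does not imply $\mathsf{ENC}_k$ for any $k\ge2$.

**Theorem 2.** Let $\mathsf H=\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$. Then $\mathsf H+\mathsf{RB}$ is a conservative extension of $\Sigma^1_2\text{-}\mathsf{AC}_0+\mathsf{BNC}_2$. It proves exactly the same $\Pi^1_3$ sentences as $\Pi^1_2\text{-}\mathsf{CA}_0$, but does not prove $\Pi^1_2\text{-}\mathsf{CA}_0$.

It is well known that $\mathsf H$ alone is $\Pi^1_3$-conservative over $\Pi^1_1\text{-}\mathsf{CA}_0$. So $\mathsf{RB}$ raises its strength to that of $\Pi^1_2\text{-}\mathsf{CA}_0$. The overview in [ST, §2.1] attributes an implication of $\Pi^1_2\text{-}\mathsf{CA}_0$ to both forms of numerical choice, but it is proved there only for $\mathsf{ENC}^\omega$. By Theorem 2, for $\mathsf{BNC}^\omega$ the implication is false, although all its $\Pi^1_3$ consequences follow.

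**Theorem 3.** Let $\mathsf Z$ be $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ with induction for all formulas.

(a) There is an ω-model of $\mathsf Z+\mathsf{BNC}^\omega+\mathsf{RB}$ in which some countable subset of $[0,1]$ does not have measure zero. In this model $\mathsf{ENC}^\omega$ and $\mathsf{HBU}$ fail.

(b) There is an ω-model of $\mathsf Z+\mathsf{HBT}$ in which $\mathsf{BNC}^\omega$ and $\mathsf{RB}$ fail.

Part (a) confirms the conjecture of [ST]. Together, the two parts show that neither half of the splitting in (K4) implies the other.

## 2. Two preliminary lemmas

**Lemma 2.1.** $\mathsf T$ proves $\Pi^1_1\text{-}\mathsf{CA}_0$.

*Proof.* By (K1) we have $\mathsf{ACA}_0$. Given trees $(T_i)$, it suffices to form the set of $i$ such that $T_i$ has a path. Call $\sigma$ *$i$-good* if it lies on a path through $T_i$. By $\mathsf{BNC}_2$ there is $g$ such that, whenever $\sigma$ is $i$-good, so is $\sigma^\frown m$ for some $m\le g(i,\sigma)$. Put
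$$T_i'=\{\tau\in T_i:\forall j<|\tau|\ \ \tau(j)\le g(i,\tau{\restriction}j)\}.$$
If $T_i$ has a path, then by $\Sigma^1_1$-induction $T_i'$ has $i$-good nodes of every length. If $T_i'$ is infinite, König's lemma gives a path. So the required set is arithmetical. ∎

The next lemma is essentially the known equivalence of $\Sigma^1_2$-separation with $\Pi^1_2$-comprehension.

**Lemma 2.2.** Over $\mathsf{RCA}_0$, $\mathsf{ENC}_2$ is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$.

*Proof.* Comprehension gives choice by taking least witnesses. Conversely, $\mathsf{ENC}_2$ chooses truth values of $\Pi^1_1$ formulas, so it gives $\Pi^1_1\text{-}\mathsf{CA}_0$. By Kondô's theorem [Si, §VI.2], any $\Sigma^1_2$ formula can then be written as $\exists Z\,\theta(n,Z)$, with $\theta\in\Pi^1_1$ and at most one $Z$ for each $n$. Use $\mathsf{ENC}_2$ to choose bits $z_n(k)$ such that $\forall Z\,(\theta(n,Z)\to Z(k)=z_n(k))$. The formula is now equivalent to the $\Pi^1_1$ formula $\theta(n,z_n)$. ∎

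## 3. Proof of Theorem 1(a)

We show that each application of $\mathsf{BNC}_2$ lengthens a $\Sigma_1$-elementary chain of admissible sets by one.

The connection between finite elementary chains and the $\Pi^1_3$ consequences of $\Pi^1_2\text{-}\mathsf{CA}_0$ is known; see [PY]. Step 3 below is inspired by Solovay's theorem on hyperarithmetically encodable sets [So]. Step 4 adapts an ill-founded-model argument for Aanderaa's comparison of $\Sigma^1_1$- and $\Pi^1_1$-reflection [Aa].

### 3.1. Setting

We work in $\mathsf T^{\rm set}$, the conservative set-theoretic extension of $\mathsf T$ from [Si, §§VII.3–4]. There every set is countable, well-founded relations have collapses, and $\Pi_1$ statements about reals are $\Pi^1_2$.

For $X\subseteq\omega$, let $L_\alpha(X)$ be the constructible hierarchy starting from $\omega\cup\{X\}$, and let $L(X)$ be its union. Natural numbers and $X$ are always allowed as parameters. KP includes the axiom of infinity. Call $\alpha$ *$X$-admissible* if $L_\alpha(X)\models\mathrm{KP}$.

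We use the following standard facts [Ba, Chs. II, V].

**(F1)** There are arbitrarily large $X$-admissible ordinals. If $A$ is admissible, a tree on $\omega$ belonging to $A$ has either an ordinal rank function in $A$ or a path definable over $A$.

**(F2)** If $A\ni X$ is admissible of height $\alpha$, then $\alpha$ is $X$-admissible, and $\xi\mapsto L_\xi(X)$ is uniformly $\Sigma_1$ over $A$. If $\delta$ is $X$-admissible and $L_\gamma(X)\prec_1L_\delta(X)$, then $\gamma$ is $X$-admissible.

**(F3)** A single $\Sigma_1$ formula defines a partial Skolem function $h$ over every admissible $L_\alpha(X)$. For a finite tuple $p\in L_\alpha(X)$, the set
$$\mathrm{Hull}^\alpha(p)=\{h(e,p):e\in\omega\},$$
computed in $L_\alpha(X)$, is a $\Sigma_1$-elementary substructure. It contains $X$, the entries of $p$, and all natural numbers. Its transitive collapse is some $L_\sigma(X)$. Values of $h$ persist to larger admissible levels.

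**(F4)** (Truncation.) The well-founded part of an ω-model of KP is an admissible set.

These facts are available in $\mathsf T^{\rm set}$ by Lemma 2.1. Indeed, $\Pi^1_1$-comprehension provides well-founded parts, and it provides the admissible ordinals $\omega_1^Z$ for all reals $Z$ (see also [Jä]). The remaining assertions concern set-sized structures. Their usual proofs use induction only for properties expressed by satisfaction relations, and these relations are sets.

An *$n$-chain for $X$* is a sequence $\alpha_1<\dots<\alpha_n$ of $X$-admissible ordinals such that
$$L_{\alpha_1}(X)\prec_1\dots\prec_1L_{\alpha_n}(X).$$
If $X$ is computable from $Z$, then by (F2) every chain for $Z$ is a chain for $X$. If $Z$ also computes a well-order of type $\xi$, such a chain starts above $\xi$.

### 3.2. Lengthening chains

**Proposition 3.1.** For each standard $n\ge1$, $\mathsf T^{\rm set}$ proves that every $X\subseteq\omega$ has an $n$-chain.

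*Proof.* We use external induction on $n$. The case $n=1$ is (F1). Assume every real has an $n$-chain, and suppose for a contradiction that $X$ has no $(n+1)$-chain. Write $L_\alpha$ for $L_\alpha(X)$. By the preceding paragraph, $X$ has $n$-chains starting above any given ordinal.

**Step 1.** *For every $n$-chain for $X$ and every $i\le n$, we have $L_{\alpha_i}=\mathrm{Hull}^{\alpha_i}(\alpha_1,\dots,\alpha_{i-1})$.*

We argue by induction on $i$. Let $p=(\alpha_1,\dots,\alpha_{i-1})$, let $H=\mathrm{Hull}^{\alpha_i}(p)$, and let $c:H\to L_\sigma$ be the collapse. If $i>1$, the induction hypothesis and persistence give $L_{\alpha_{i-1}}\subseteq H$. Hence $c$ fixes $p$, as well as $X$ and the natural numbers.

If $a=h(e,p)$, then $L_\sigma$ satisfies the $\Sigma_1$ formula "$c(a)=h(e,p)$". So does $L_{\alpha_i}$, and therefore $c(a)=a$. Thus $H=L_\sigma\prec_1L_{\alpha_i}$, and $\sigma>\alpha_{i-1}$ if $i>1$. If $\sigma<\alpha_i$, inserting $\sigma$ would give an $(n+1)$-chain. So $\sigma=\alpha_i$.

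**Step 2.** *There is $d:\omega^2\to\omega$ such that every $f\in\omega^\omega\cap L(X)$ is everywhere bounded by $d(e,\cdot)$ for some $e$.*

Apply Step 1 with $i=1$ to chains starting arbitrarily high. It shows that every member of $L(X)$ equals $h(e,\emptyset)$, for some $e$, in some admissible level. Consider the following $\Pi^1_2$ statement about $e,k,m$:

> For every $X$-admissible $\alpha$, if $h(e,\emptyset)$ is defined in $L_\alpha$ and is a function $f:\omega\to\omega$, then $f(k)\le m$.

By persistence, there is at most one such $f$ for each $e$. So for all $e,k$, some $m$ satisfies the statement. The statement is monotone in $m$, so $\mathsf{BNC}_2$ gives $d$.

*Notation for the remaining steps.* Fix an $n$-chain $\alpha_1<\dots<\alpha_n$ for $X\oplus d$. It is also a chain for $X$. Put $\alpha=\alpha_n$ and $A=L_\alpha(X\oplus d)$. Put $\eta=\alpha_{n-1}$, or $\eta=0$ if $n=1$.

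By Step 1, every $a\in L_\alpha$ has the form $h(e,p)$ for a fixed $p$. Take the constructibly least pair $(e,w)$ such that $w$ witnesses the $\Sigma_1$ formula $a=h(e,p)$, and set $\pi(a)=e$. Then $\pi:L_\alpha\to\omega$ is injective and $\Sigma_1$ over $L_\alpha$. By admissibility, its restriction to any member of $L_\alpha$ belongs to $L_\alpha$.

For $\gamma\le\alpha$, let
$$W_\gamma=\{\langle\pi(\xi),\pi(\zeta)\rangle:\xi\le\zeta<\gamma\}\subseteq\omega.$$
This codes a well-order of type $\gamma$. On $\gamma<\alpha$, the map $\gamma\mapsto W_\gamma$ takes values in $L_\alpha$ and is $\Sigma_1$ over $L_\alpha$, hence over $A$. The set $W=W_\alpha$ is the increasing union of these sets, and $W\in L_{\alpha+1}$.

**Step 3.** *Let $\Theta(U)$ be $\Sigma^1_1$ with real parameters in $L_\alpha$. If $\Theta(W)$ holds, then there are $\gamma<\alpha$ and $U\subseteq W_\gamma$ such that $\Theta(U)$ holds.*

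Take a tree $T\in L_\alpha$ on $2\times\omega$ such that $\Theta(U)\leftrightarrow\exists f\,(\chi_U,f)\in[T]$. Since $W\in L(X)$, (F1) gives $f\in L(X)$ with $(\chi_W,f)\in[T]$. By Step 2, $f\le g$ for some $g\in A$. For $\gamma<\alpha$, put
$$T_\gamma=\{(u,s)\in T:\forall i<|s|\,[\,s(i)\le g(i)\wedge(u(i)=1\to i\in W_\gamma)\,]\}.$$
These trees are finitely branching and increase with $\gamma$. The map $\gamma\mapsto T_\gamma$ is $\Sigma_1$ over $A$.

For every $l$, the node $(\chi_W{\restriction}l,f{\restriction}l)$ belongs to some $T_\gamma$. By $\Sigma_1$-collection in $A$, a single $T_\gamma$ has nodes of every length. König's lemma gives a path through it, and the first coordinate of this path is the required $U$.

**Step 4.** *We construct an $(n+1)$-chain.*

Take an $X$-admissible $\delta_0>\alpha$. Since there is no $(n+1)$-chain, $L_\alpha\not\prec_1L_{\delta_0}$. The first level at which $\Sigma_1$-elementarity fails is a successor. So there are $\beta\in[\alpha,\delta_0)$, a $\Sigma_1$ formula $\varphi$, and $q\in L_\alpha$ with
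$$L_\alpha\prec_1L_\beta,\qquad L_\alpha\models\neg\varphi(q),\qquad L_{\beta+1}\models\varphi(q).$$

We may assume $q\subseteq\omega$. Indeed, $\pi$ gives a real in $L_\alpha$ coding the original parameter, and the collapsing map of this code is also in $L_\alpha$. Replace $\varphi$ by the $\Sigma_1$ assertion that the code has a collapse satisfying $\varphi$.

Let $\Theta(U)$ say that $U$ is a linear order into which $W_{\eta+1}$ embeds, and that there is a countable ω-model $N\models\mathrm{KP}$, containing $X$ and $q$, with ordinals $a\le b$ such that:

- the $N$-ordinals below $a$ are order-isomorphic to $U$;
- $N$ satisfies "$q\in L_a(X)\prec_1L_b(X)$ and $L_{b+1}(X)\models\varphi(q)$".

This is $\Sigma^1_1$ in $X$, $q$ and $W_{\eta+1}$. It holds of $W$, with $N=L_{\delta_0}$, $a=\alpha$ and $b=\beta$.

By Step 3, it holds of some $U\subseteq W_{\gamma_0}$ with $\gamma_0<\alpha$. Then $U$ is a suborder of $W_{\gamma_0}$, so it is a well-order, and its type $\gamma$ satisfies $\eta<\gamma<\alpha$. Let $N,a,b$ witness $\Theta(U)$. Identify the well-founded part of $N$ with its collapse, so that $a=\gamma$.

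*Case 1: $b$ lies in the well-founded part.* Then $L_{b+1}\models\varphi(q)$. As $\varphi(q)$ fails in $L_\alpha$, we have $b\ge\alpha$. From $L_\gamma\prec_1L_b$ we get $L_\gamma\prec_1L_\alpha$. Put $\delta=\alpha$.

*Case 2: $b$ does not.* Let $\delta>\gamma$ be the height of the well-founded part. It is $X$-admissible by (F4) and (F2). The structure $L_b(X)^N$ end-extends $L_\delta$. So any $\Sigma_1$ statement with parameters in $L_\gamma$ that holds in $L_\delta$ also holds in $L_b(X)^N$, and hence in $L_\gamma$.

In both cases, $\delta>\gamma$ is $X$-admissible and $L_\gamma\prec_1L_\delta$. By (F2), $\gamma$ is $X$-admissible. If $n>1$, then $L_{\alpha_{n-1}}\prec_1L_\gamma$, because $\alpha_{n-1}<\gamma<\alpha$. Thus $\alpha_1,\dots,\alpha_{n-1},\gamma,\delta$ is an $(n+1)$-chain for $X$, a contradiction. ∎

### 3.3. Conservation

Clearly $\Pi^1_2\text{-}\mathsf{CA}_0$ proves $\mathsf T$. Suppose that $\psi$ is $\Pi^1_2$ and that $\mathsf T+\exists X\,\psi(X)$ is consistent. We show that $\Pi^1_2\text{-}\mathsf{CA}_0+\exists X\,\psi(X)$ is consistent.

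By Proposition 3.1 and compactness, there is a model $\mathcal V$ of $\mathsf T^{\rm set}$ with a real $X$ satisfying $\psi$, and with an external sequence $\alpha_1<\alpha_2<\cdots$ whose finite initial segments are chains for $X$. Let $\mathcal S$ consist of the numbers of $\mathcal V$ and the reals in $\bigcup_iL_{\alpha_i}(X)$.

Then $\mathcal S\models\mathsf{ACA}_0$. By (F1), $\Sigma^1_1$ formulas are absolute between $\mathcal S$ and $\mathcal V$. Hence $\mathcal S\models\psi(X)$.

Write a $\Sigma^1_2$ formula with parameter $P\in L_{\alpha_i}(X)$ in the normal form "there is $Z$ such that the tree $T(k,Z,P)$ has no path". By (F1), it holds in $\mathcal S$ if and only if some $L_{\alpha_j}(X)$ with $j\ge i$ satisfies

> there are $Z\subseteq\omega$ and an ordinal rank function for $T(k,Z,P)$.

This statement is $\Sigma_1$, so we may take $j=i$. The set of such $k$ is therefore definable over $L_{\alpha_i}(X)$ and belongs to $\mathcal S$. So $\mathcal S\models\Pi^1_2\text{-}\mathsf{CA}_0$, which proves Theorem 1(a). ∎

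## 4. Proof of Theorem 1(b)

From now on we work in ZFC. A Hechler condition is a pair $(s,f)\in\omega^{<\omega}\times\omega^\omega$, with *stem* $s$. We have $(t,g)\le(s,f)$ if $t\supseteq s$, $g\ge f$, and $t(i)\ge f(i)$ for $|s|\le i<|t|$. Conditions with the same stem are compatible, so antichains are countable.

Predensity of a countable set of conditions is $\Pi^1_1$. Hence a Hechler real over $V$ is generic over every countable transitive model in $V$ of enough of ZFC. This is the usual absoluteness for Souslin ccc forcing [JS].

**Lemma 4.1.** Let $K,X\subseteq\omega$ lie in $V$, and let $d$ be Hechler over $V$. If $K$ is $\Sigma^1_2(X,d)$ in $V[d]$, then $K$ is $\Sigma^1_2(X)$ in $V$.

*Proof.* Let $p_0$, with stem $s$, force $\forall n\,(n\in K\leftrightarrow\psi(n,X,\dot d))$, where $\psi$ is $\Sigma^1_2$. Fix a finite fragment $\mathrm{ZFC}^*$ sufficient for the forcing theorem for $\psi$, and for $\Pi^1_1$-absoluteness of its transitive models and their Hechler extensions. We claim that $n\in K$ if and only if

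> there are a countable transitive $N\models\mathrm{ZFC}^*$ containing $X$ and a condition $p\in N$ with stem $s$ such that $N\models$ "$p\Vdash\psi(n,X,\dot d)$".

This condition is $\Sigma^1_2(X)$, so the claim suffices.

If $n\in K$, then reflection, Löwenheim–Skolem and collapse give such an $N$, with $p=p_0$. Conversely, given $N$ and $p$, take $d'$ generic over $V$ below both $p$ and $p_0$. It is generic over $N$, so $N[d']\models\psi(n,X,d')$. By upward absoluteness, $V[d']\models\psi(n,X,d')$. Thus $n\in K$. ∎

Fix a $\Pi^1_1$ formula $\theta$ such that $K=\{n:\neg\exists Y\,\theta(n,Y)\}$ is not $\Sigma^1_2$. Let $V[G]$ be the extension by the finite-support iteration of Hechler forcing of length $\omega_1$, with generic reals $d_\xi$. For finite $F\subseteq\omega_1$, let $d_F$ be the join of the $d_\xi$ with $\xi\in F$. In $V[G]$, put
$$S=\{Z\subseteq\omega:Z\text{ is }\Delta^1_2(d_F)\text{ for some finite }F\}.$$

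*The set $K$ is not in $S$.* By induction on $|F|$, the set $K$ is not $\Sigma^1_2(d_F)$. For the induction step, apply Lemma 4.1 over $V[G{\restriction}\max F]$. Shoenfield absoluteness lets us pass between the intermediate models.

*The model $S$ is a β-model of $\Sigma^1_2\text{-}\mathsf{AC}_0$.* It is closed under joins and $\Delta^1_2$-reducibility. By the Novikov–Kondô–Addison basis theorem, every nonempty $\Sigma^1_2(P)$ class has a $\Delta^1_2(P)$ member. So $S$ is a β-model and is correct for $\Sigma^1_2$ formulas. If the hypothesis of an instance of $\Sigma^1_2$-choice holds in $S$, then it is true. Its choice sequences form a nonempty $\Sigma^1_2$ class with parameters in $S$, so one of them lies in $S$.

*The model $S$ satisfies every $\mathsf{BNC}_k$.* Suppose $S\models\forall n\,\exists m\,\varphi(n,m)$, for any formula $\varphi$. The least-witness function lies in $V[G]$, and hence in some $V[G{\restriction}\xi]$ by the countable chain condition. A finite modification of $d_\xi$ bounds it everywhere.

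Now consider the $\Sigma^1_3$ sentence
$$\sigma:\qquad\exists Z\,\forall n\,\forall Y\,\big(\theta(n,Y)\to\theta(n,(Z)_n)\big).$$
It follows from $\Pi^1_2$-comprehension together with $\Sigma^1_2$-choice, and the latter is provable in $\Pi^1_2\text{-}\mathsf{CA}_0$ [Si, §VII.6]. If $Z$ witnessed $\sigma$ in $S$, then $K=\{n:\neg\theta(n,(Z)_n)\}$ would belong to $S$. So $S\models\neg\sigma$.

Finally, pass to a countable elementary submodel of $S$. The existence of a countable β-model of a given recursive theory is a $\Sigma^1_2$ statement, so such a model exists in $V$. ∎

## 5. Higher-type models and the proof of Theorem 2

The following lemma plays the role of Hunter's term models [Hu]. Its proof uses the familiar function spaces of concrete presheaves.

**Lemma 5.1.** Let $(N,S)\models\mathsf{ACA}_0$, with $S$ regarded as a set of functions $N\to N$. Let $\Gamma$ be a class of relations with arguments in $N$ and $S$. Assume:

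1. $\Gamma$ contains all relations arithmetical in parameters from $N$ and $S$. It is closed under changes of variables, conjunction, and existential quantification over $N$ and $S$.
2. $\Gamma$ is closed under universal quantification over $N$.
3. If $R\in\Gamma$ and $\forall n\,\exists x\,R(n,x)$, then $\exists y\,\forall n\,R(n,(y)_n)$.

Then $(N,S)$ is the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$ whose type-2 objects are exactly the total maps $S\to N$ with graph in $\Gamma$. In this model, every Σ-formula defines a relation in $\Gamma$.

*Proof.* Let $\mathcal C$ be the class of total maps $S\to S$ with graph in $\Gamma$. By (1), it contains the arithmetical operators and is closed under pairing and composition. By (2) and (3), it is closed under *parallelisation*: if $F\in\mathcal C$, then $x\mapsto\langle F((x)_n)\rangle_n$ is in $\mathcal C$.

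For each type $\rho$ we define a domain $D_\rho$ and a set $P_\rho$ of maps $S\to D_\rho$, called *plots*. Let $D_0=N$, and let $P_0$ consist of the maps with graph in $\Gamma$. Then:

- $D_{\rho\to\tau}$ consists of all $\Phi:D_\rho\to D_\tau$ such that $\Phi\circ p\in P_\tau$ for every $p\in P_\rho$;
- $P_{\rho\to\tau}$ consists of all $q:S\to D_{\rho\to\tau}$ such that $x\mapsto q(F(x))(p(x))$ is in $P_\tau$ for all $F\in\mathcal C$ and $p\in P_\rho$.

Each $P_\rho$ contains the constant maps and is closed under precomposition with $\mathcal C$. By induction on λ-terms $t$, the map $x\mapsto t(p_1(x),\dots,p_k(x))$ is a plot whenever the $p_i$ are. For application, take $F=\mathrm{id}$. For abstraction, use the two closure properties just noted. So $(D_\rho)$ is an extensional model of the typed λ-calculus.

If $q\in P_1$, then $\langle n,x\rangle\mapsto q(x)(n)$ is in $P_0$, and parallelisation gives $q\in\mathcal C$. Applied to constant $q$, this shows $D_1\subseteq S$. The reverse inclusions hold because evaluation is arithmetical. Thus $D_1=S$, $P_1=\mathcal C$ and $D_2=P_0$. The same argument identifies type $0\to0\to0$ with type 1, via pairing.

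The successor, the recursor $R_0$, and the least-number operator $\mu$ are arithmetical operators. They therefore send plots to plots and belong to the structure. The operator $\mu$ gives $(\exists^2)$ and $\mathsf{QF\text{-}AC}^{1,0}$. Quantifier-free induction follows from set induction in $(N,S)$.

Using $\mu$, an arithmetical formula with higher-type parameters is equivalent to an equation $Y(x)=0$, where $Y\in D_2$ and $x$ codes the free variables of types 0 and 1. So it defines a relation in $\Gamma$, and by (1) so does every Σ-formula. Finally, (3) gives $\mathsf{QF\text{-}AC}^{0,1}$. ∎

**Proof of Theorem 2.** The Suslin functional makes $\Pi^1_1$ formulas quantifier-free. Hence, by (K2), $\mathsf H+\mathsf{RB}$ proves $\Sigma^1_2\text{-}\mathsf{AC}_0+\mathsf{BNC}_2$.

Conversely, take any model of the latter theory, and let $\Gamma$ be its class of $\Sigma^1_2$ relations with parameters. Conditions (1)–(3) hold by $\Sigma^1_2$-choice. The graph of the Suslin functional is in $\Gamma$, so Lemma 5.1 yields a model of $\mathsf H$. Every Π-formula defines a $\Pi^1_2$ relation there, so $\mathsf{BNC}^\omega$ holds, and hence so does $\mathsf{RB}$. This proves conservativity.

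The theory $\Sigma^1_2\text{-}\mathsf{AC}_0+\mathsf{BNC}_2$ proves $\Pi^1_1\text{-}\mathsf{CA}_0$, so it lies between $\mathsf T$ and $\Pi^1_2\text{-}\mathsf{CA}_0$. The remaining assertions now follow from Theorem 1. ∎

## 6. Proof of Theorem 3

Fix a countable transitive model $M$ of a sufficiently large finite fragment of ZFC in which:

- every family of $\aleph_1$ functions $\omega\to\omega$ is eventually dominated by a single function;
- some subset of $[0,1]$ of size $\aleph_1$ is not null.

Both statements hold in the Laver model [BJ], so $M$ exists by reflection and forcing. The first implies $2^{\aleph_0}>\aleph_1$. Put $S=\omega^\omega\cap M$. In the constructions below, cardinalities are computed in $M$.

**Lemma 6.1.** Let $P\in M$ be a partial order, and let $\mathcal F\subseteq P$ be nonempty and upward directed. Assume:

> (∗) If $\langle D_n\rangle_{n\in\omega}\in M$ is a sequence of upward closed subsets of $P$, each meeting $\mathcal F$, then $\bigcap_nD_n$ meets $\mathcal F$.

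Let $\Gamma$ consist of the relations "$\mathcal F\cap D_{\bar x}\ne\emptyset$", where $\bar x\mapsto D_{\bar x}$ is a map in $M$ whose values are upward closed subsets of $P$. Then Lemma 5.1 applies to $(\omega,S)$ and $\Gamma$. The resulting model $\mathfrak M(\mathcal F)$ contains every functional $S\to\omega$ in $M$ and satisfies $\mathsf Z$.

*Proof.* Every relation in $M$ belongs to $\Gamma$: take each $D_{\bar x}$ to be $P$ or $\emptyset$. Unions give closure under existential quantifiers. Intersections give closure under conjunction, by directedness, and under $\forall n$, by (∗).

For (3), suppose that for every $n$ some $D_{n,x}$ meets $\mathcal F$. By (∗), there is $t\in\mathcal F\cap\bigcap_n\bigcup_xD_{n,x}$. In $M$, choose $x_n$ with $t\in D_{n,x_n}$.

The functionals deciding $\Sigma^1_k$ truth in $(\omega,S)$ belong to $M$, and so to the model. Full induction holds in every ω-model. ∎

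### 6.1. Bounded choice with a countable non-null set

In $M$, let $P$ be the standard Aronszajn tree of injections $t:\alpha\to\omega$ for $\alpha<\omega_1$ [Ku, §II.5]. It is ordered by inclusion and closed under restriction, and every level is nonempty and countable.

Let $Q\in M$ consist of the uncountable downward closed subsets of $P$, ordered by inclusion. Each member of $Q$ meets every level. Let $G\subseteq Q$ be $M$-generic, and put $\mathcal F=\bigcap G$.

Given $U\in Q$ and $\alpha<\omega_1$, some node of $U$ on level $\alpha$ has uncountably many extensions in $U$. The nodes of $U$ comparable with it form a condition with just one node on that level. By genericity, $\mathcal F$ is a branch meeting every level. So $b=\bigcup\mathcal F$ is an injection $\omega_1^M\to\omega$.

**Property (∗).** Let $U\in Q$ and $\langle D_n\rangle$ be given. If some $U\setminus D_n$ is uncountable, it is an extension of $U$ forcing $\mathcal F\cap D_n=\emptyset$. Otherwise, all nodes of $U$ on some level lie in $\bigcap_nD_n$, so $U$ forces that $\mathcal F$ meets this intersection. By genericity, (∗) holds.

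**$\mathsf{BNC}^\omega$ holds in $\mathfrak M(\mathcal F)$.** A Π-formula $\varphi(n,m)$ is equivalent to $\mathcal F\cap D_{n,m}=\emptyset$ for some family in $M$ of upward closed sets. For $t\in P$, put
$$f_t(n)=\min\{m:t\notin D_{n,m}\}\in\omega\cup\{\infty\}.$$
If $s\subseteq t$, then $f_s\le f_t$. Given $U\in Q$, let $U'$ be the set of $t\in U$ for which $f_t$ is everywhere finite.

If $U'$ is countable, then $U$ forces that some $t\in\mathcal F$ has $f_t(n)=\infty$ for some $n$. So it forces the failure of $\forall n\,\exists m\,\varphi(n,m)$.

Otherwise $|U'|=\aleph_1$, and some $g\in M$ eventually dominates every $f_t$ with $t\in U'$. Hence, for some $k$, the downward closed set
$$U_k=\{t\in U:\forall n\ f_t(n)\le g(n)+k\}$$
is uncountable. It forces $\forall n\,\exists m\le g(n)+k\ \varphi(n,m)$. Indeed, if this failed at $n$, a single $t\in\mathcal F\subseteq U_k$ would lie in $D_{n,m}$ for all $m\le g(n)+k$, contrary to the definition of $U_k$.

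By genericity, $\mathsf{BNC}^\omega$ holds. By (K2), so does $\mathsf{RB}$.

**A countable non-null set.** Let $A=\{a_\xi:\xi<\omega_1\}\subseteq[0,1]$ be non-null in $M$, listed in $M$ without repetition. Its characteristic function belongs to the model. Put $Y(x)=b(\xi)$ if $x$ represents $a_\xi$, and $Y(x)=0$ if $x$ represents no member of $A$.

The graph of $Y$ is in $\Gamma$, since $b(\xi)=m$ holds exactly when $\mathcal F$ meets $\{t:t(\xi)=m\}$. So $A$ is countable in $\mathfrak M(\mathcal F)$. Every sequence of intervals in the model lies in $M$, so $A$ does not have measure zero in the model.

In particular, $A$ cannot be enumerated there. By (K3), $\mathsf{ENC}^\omega$ fails, and by (K4), $\mathsf{HBT}$ fails.

**$\mathsf{HBU}$ fails.** By (K4), it suffices to verify $\mathsf A_0$. Suppose that for every $x$, the branch $\mathcal F$ meets some $D_{x,n}$. Take the first node of $\mathcal F$ in $\bigcup_nD_{x,n}$, and let $\Phi(x)$ be the least $n$ such that this node lies in $D_{x,n}$. The value $\Phi(x)$ can be read off, in $M$, from any node of $\mathcal F$ in that union. So the graph of $\Phi$ is in $\Gamma$, and $\mathsf A_0$ holds. This proves (a). ∎

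### 6.2. Cousin's lemma without bounded choice

Work in $M$ with partial functions from $S$ to $(\omega\times\omega)\cup\{\square\}$, where $\square$ is a blank symbol. The *$n$-th column* of such a function $p$ is
$$c_n(p)=\{j:(n,j)\in\operatorname{ran}p\}.$$

A *condition* is a pair $(p,k)$ such that $k\in\omega$, $|p|\le\aleph_1$, and all columns of $p$ are finite. Put $(q,l)\le(p,k)$ if $q\supseteq p$, $l\ge k$, and $c_n(q)=c_n(p)$ for all $n<k$. For $Z\subseteq S$ of size at most $\aleph_1$, let $p^Z$ extend $p$ by the value $\square$ on $Z\setminus\operatorname{dom}p$. Then $(p^Z,k)\le(p,k)$.

Let $P\in M$ be the set of countable partial functions of this kind, ordered by inclusion. Say that $(p,k)$ *meets* $D\subseteq P$ if some $t\in D$ satisfies $t\subseteq p$. Take an $M$-generic filter $G$ of conditions, and put
$$Y=\bigcup\{p:(p,k)\in G\},\qquad \mathcal F=\{t\in P:t\subseteq p\text{ for some }(p,k)\in G\}.$$
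Then $\mathcal F$ is directed, and $Y$ is total by density. With its values coded as numbers, $Y$ has graph in $\Gamma$.

**Property (∗).** Fix $\langle D_i\rangle$ and $(p,k)$. If some extension of $(p,k)$ has, for some $i$, no further extension meeting $D_i$, then it forces $\mathcal F\cap D_i=\emptyset$.

Otherwise, choose in $M$ a decreasing sequence $(p_i,k_i)$ below $(p,k)$ with $k_i>i$, together with $t_i\in D_i$ such that $t_i\subseteq p_i$. Every column eventually stops growing, so $(\bigcup_ip_i,k)$ is a condition extending $(p,k)$. It forces $\bigcup_it_i\in\mathcal F\cap\bigcap_iD_i$. By genericity, (∗) holds.

**$\mathsf{BNC}^\omega$ fails in $\mathfrak M(\mathcal F)$.** Conditions with $k>n$ are dense, so every column of $Y$ is finite. Thus
$$\forall n\,\exists m\,\forall x\,\forall j\,\big(Y(x)=(n,j)\to j\le m\big).$$
Given $g\in S$ and a condition $(p,k)$, choose $x\in S\setminus\operatorname{dom}p$. This is possible because $|S|>\aleph_1$. Giving $x$ the value $(k,g(k)+1)$ extends the condition. By genericity, no $g\in S$ bounds the columns of $Y$. So $\mathsf{BNC}^\omega$ fails, and by (K2) so does $\mathsf{RB}$.

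**$\mathsf{ENC}^\omega_b$ holds.** Fix $r\in S$ and a Π-formula $\varphi(n,m)$, equivalent to $\mathcal F\cap D_{n,m}=\emptyset$. Fix a condition $(p,k)$. We find an extension which either forces a function in $M$ to be a choice function, or forces the failure of $\forall n\,\exists m\le r(n)\,\varphi(n,m)$.

Work in $M$. Call $(n,m)$ *avoidable* if there is $Z$ of size at most $\aleph_1$ such that no extension of $(p^Z,k)$ meets $D_{n,m}$.

First suppose that for every $n$ there is $g(n)\le r(n)$ such that $(n,g(n))$ is avoidable, with witness $Z_n$. Let $Z=\bigcup_nZ_n$. Then $(p^Z,k)$ forces $\forall n\,\varphi(n,g(n))$.

Otherwise, fix $n$ such that no $(n,m)$ with $m\le r(n)$ is avoidable. We choose $t_{m,\xi}\in D_{n,m}$ by recursion on the lexicographically ordered pairs $(m,\xi)$, where $m\le r(n)$ and $\xi<\omega_1$. At stage $(m,\xi)$, let $Z$ be the union of the domains of all earlier choices, so $|Z|\le\aleph_1$. Choose $t_{m,\xi}\in D_{n,m}$ contained in some extension of $(p^Z,k)$.

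Put
$$B_{m,\xi}=\{x\in\operatorname{dom}t_{m,\xi}\setminus\operatorname{dom}p:t_{m,\xi}(x)\ne\square\}.$$
Each $B_{m,\xi}$ is disjoint from the domains of all earlier choices. In particular, these sets are pairwise disjoint, so a countable set meets only countably many of them. We can therefore choose $\xi_m$, successively for $m=r(n),\dots,0$, such that
$$B_{m,\xi_m}\cap\bigcup_{m<m'\le r(n)}\operatorname{dom}t_{m',\xi_{m'}}=\emptyset.$$
Then $B_{m,\xi_m}$ is disjoint from $\operatorname{dom}t_{m',\xi_{m'}}$ for every $m'\ne m$.

Let $q=p\cup\bigcup_{m\le r(n)}t_{m,\xi_m}$. Each piece agrees with $p$ on their common domain. Outside $\operatorname{dom}p$, any two pieces are both blank wherever they overlap. So $q$ is a function. Each of the finitely many pieces has finite columns and adds nothing to the first $k$ columns of $p$. Hence $(q,k)$ is a condition extending $(p,k)$. It meets $D_{n,m}$ for every $m\le r(n)$, so it forces the antecedent to fail at $n$.

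By genericity, $\mathsf{ENC}_b^\omega$ holds. By (K4), so does $\mathsf{HBT}$. This proves (b). ∎

## 7. Open questions

I have not determined whether $\Sigma^1_1$-induction can be dropped from Theorem 1(a). I have also not determined whether $\mathsf T+\mathsf{BNC}_k$ has further $\Pi^1_3$ consequences for some $k\ge3$.
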